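\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the freeness of special covariants]{A short proof of the freeness of special covariants in the exterior algebra of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Exterior algebra, covariants, little adjoint representation, Coxeter element, transgression.}
\subjclass[2020]{17B20}

\begin{abstract}
De Concini, M\"oseneder Frajria, Papi and Procesi showed that the covariants of the little adjoint representation in the exterior algebra of a simple Lie algebra, and those of $S^n(\C^n)$ for $sl(n)$, are free over the algebra generated by the primitive invariants of non-maximal degree. We give a short proof, with explicit bases. The first case is settled in all types at once by evaluating covariants at one vector, and the second by restricting forms to $sl(n-1)$.
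\end{abstract}
\maketitle

\section{Introduction}
Consider a complex simple Lie algebra $\g$ of rank $r$, with exponents $m_1\le\dots\le m_r$. The algebra $(\bigwedge\g)^\g$ is the exterior algebra on primitive elements $P_1,\dots,P_r$, where $\deg P_i=2m_i+1$. For a finite dimensional $\g$-module $L$ with zero weight space $L_0$, put
$$A(L)=\Hom_\g(L,\textstyle\bigwedge\g),\qquad \Gamma'=\bigwedge(P_1,\dots,P_{r-1}).$$
De Concini, Papi and Procesi \cite{DPP} found that $A(\g)$ is a free $\Gamma'$-module. With M\"oseneder Frajria \cite{DMPP}, they went on to prove that $A(L)$ is $\Gamma'$-free of rank $2\dim L_0$, with an explicit basis, when
\begin{enumerate}
\item $\g$ has two root lengths and $L$ is the \emph{little adjoint} module, whose highest weight is the dominant short root;
\item $\g=sl(V)$, $\dim V=n$, and $L$ is $S^n(V)$ or $S^n(V^*)$.
\end{enumerate}
This note gives a simpler proof of both statements (Theorems \ref{little} and \ref{sym}). By a dimension count, it suffices to find $2\dim L_0$ elements of $A(L)$ which stay linearly independent over $\C$ after multiplication by
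$$\omega=P_1\wedge\dots\wedge P_{r-1}.$$

In case (1), the argument of \cite{DMPP} constructs generators of the module of polynomial covariants and computes their scalar products. It uses Broer's restriction theorem \cite{Broer}, a semidirect decomposition of the Weyl group, the action of this group on $L_0$, and a type by type study of the invariants of the subgroup generated by the long reflections. None of this is needed here. We only need covariants of degree less than the Coxeter number whose values at an eigenvector of a Coxeter element span $L_0$, and gradients of invariants supply them. The required non-vanishing then comes from the fact that the invariant form of $L$ is non-degenerate on $L_0$.

In case (2), \cite{DMPP} computes a pairing by polarization and a triple sum over the symmetric group. We replace this computation by the observation that $\omega$ restricts to a volume form on $sl(n-1)$. Reeder's multiplicity formula \cite{R} is not used in either case, since an elementary upper bound is enough.

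Several ingredients come from earlier work. The reduction to multiplication by $\omega$ and the transgression identity \eqref{pair} are taken from \cite{DPP}, where the adjoint case is handled by expanding the basic invariants in an eigenbasis of a Coxeter element. The covariants $\Phi,\Psi$ of Section \ref{secsym} are those of \cite{DMPP}, and the realization of the little adjoint module by a diagram automorphism appears there too. Gradients of invariants as covariants go back to Kostant \cite{K63}; for their use together with an automorphism, compare \cite{Sp,Pan}. Everything we need from \cite{DPP,DMPP} is proved below.

Among related results, Dolce \cite{Dolce} treats classical types by classical invariant theory. De Concini and Papi \cite{DP} prove a Weyl group analogue of (1), again through a case by case study of reflection subgroups.

\section{The little adjoint representation}\label{seclittle}
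Let $\h$ be a Cartan subalgebra of $\g$, let $W$ be the Weyl group and let $h$ be the Coxeter number, so that $m_{r-1}<m_r=h-1$. By means of the Killing form we regard $\bigwedge\g$ as the algebra of alternating forms on $\g$, and $S(\g)$ as the algebra of polynomial functions. Write $J=S(\g)^\g=\C[\psi_1,\dots,\psi_r]$, with $\psi_i$ homogeneous of degree $m_i+1$, and let $J^+$ be the ideal generated by the $\psi_i$. The algebra $\Gamma'$ is generated by the invariant forms of degree less than $2h-1$, so it does not depend on the choice of the $P_i$.

\begin{theorem}\label{little}
Suppose that $\g$ is not simply laced. Let $L$ be its little adjoint module and let $\ell=\dim L_0$. Then $A(L)$ is a free $\Gamma'$-module of rank $2\ell$. A basis is formed by the elements $f_i,u_i$ $(1\le i\le\ell)$ defined in \eqref{basis}.
\end{theorem}

The degrees of this basis give the graded multiplicities, first computed by Bazlov \cite{B}.

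\begin{corollary}\label{poincare}
For $L$ and $\ell$ as in Theorem \ref{little},
$$\sum_p\dim\Hom_\g(L,{\textstyle\bigwedge^p}\g)\,q^p=(1+q^{-1})\prod_{i=1}^{r-1}(1+q^{2m_i+1})\sum_{i=1}^{\ell}q^{2ih/(\ell+1)}.$$
\end{corollary}

We use two classical tools. The first is transgression. The Koszul differential $\delta$ of $\bigwedge\g$ is an equivariant odd derivation of square zero which vanishes on invariants. Define equivariant linear maps $s,t:S(\g)\to\bigwedge\g$ by
$$s(y_1\cdots y_d)=\delta y_1\wedge\dots\wedge\delta y_d,\qquad
t(y_1\cdots y_d)=\sum_{i=1}^d y_i\wedge s(y_1\cdots\widehat{y_i}\cdots y_d)$$
for $y_i\in\g$. It is immediate from the definitions that
\begin{equation}\label{st}
t(ab)=s(a)\wedge t(b)+t(a)\wedge s(b),\qquad \delta s(a)=0,\qquad \delta t(a)=\deg(a)\,s(a)
\end{equation}
for homogeneous $a,b$.

\begin{theorem}[Cartan, Chevalley; see {\cite[Theorems 64 and 66]{K97}}]\label{transgression}
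The map $t$ vanishes on $(J^+)^2$, and $t(\psi_1),\dots,t(\psi_r)$ is a basis of the primitive elements of $(\bigwedge\g)^\g$.
\end{theorem}

Accordingly, we take $P_i=t(\psi_i)$. The second tool is a Coxeter element $w\in W$. Put $\zeta=e^{2\pi i/h}$. The eigenvalues of $w$ on $\h$ are $\zeta^{m_1},\dots,\zeta^{m_r}$, and there is a vector $x\in\h$ with $wx=\zeta x$ on which no root vanishes \cite[Ch.~V, \S6]{Bou}. We fix such an $x$. For homogeneous $\psi\in J$ we have $\psi(x)=\psi(wx)=\zeta^{\deg\psi}\psi(x)$, so
\begin{equation}\label{cox}
\psi(x)=0\quad\text{unless $h$ divides $\deg\psi$.}
\end{equation}

We begin with the dimension count, which holds for any $\g$ and any $L$.

\begin{lemma}\label{count}
Let $L$ be a finite dimensional $\g$-module and $\ell=\dim L_0$. If $a_1,\dots,a_{2\ell}\in A(L)$ and the products $\omega\wedge a_i$ are linearly independent over $\C$, then the $a_i$ form a basis of $A(L)$ over $\Gamma'$.
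\end{lemma}
\begin{proof}
Suppose that $\sum\lambda_i\wedge a_i=0$, with $\lambda_i\in\Gamma'$ not all zero. Among the monomials in $P_1,\dots,P_{r-1}$ occurring in the $\lambda_i$, choose one with the fewest factors, and multiply the relation by the complementary monomial. This kills all the other monomials and leaves a non-trivial relation over $\C$ among the $\omega\wedge a_i$, a contradiction. So the $a_i$ freely generate a submodule of dimension $2^r\ell$.

It remains to see that $\dim A(L)\le2^r\ell$. Let $L(\rho)$ be the irreducible module whose highest weight is the half sum $\rho$ of the positive roots. By Weyl's formula its character is $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. Comparing characters gives Kostant's decomposition of $\bigwedge\g$ into $2^r$ copies of $L(\rho)\otimes L(\rho)$. This tensor product is generated by $v_\rho\otimes v_{-\rho}$, a highest weight vector times a lowest one: the raising operators produce $v_\rho\otimes L(\rho)$, and the lowering operators then produce the rest. A homomorphism $L(\rho)\otimes L(\rho)\to L$ is therefore determined by the image of this vector, which lies in $L_0$. Hence $\dim A(L)=\dim\Hom_\g(\bigwedge\g,L)\le2^r\ell$.
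\end{proof}

For the rest of the section, $L$ is the little adjoint module. We recall its standard realization \cite[\S\S7.9, 8.3]{Kac}. The algebra $\g$ is the fixed subalgebra of a diagram automorphism $\s$, of order $k$, of a simple Lie algebra $\mf a$, and $L$ is the eigenspace of $\s$ for the eigenvalue $\xi=e^{2\pi i/k}$. Moreover $\h$ lies in a $\s$-stable Cartan subalgebra $\h'$ of $\mf a$, and every root of $\mf a$ restricts to a root of $\g$. Consequently $x$ is regular in $\mf a$, and $L_0=L\cap\h'$. The exponents of $\mf a$ are those of $\g$ together with those in the last column below. In particular they all lie between $1$ and $h-1$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|l|l}
\g&\mf a&k&h&\text{exponents of }\g&\text{further exponents of }\mf a\\ \hline
B_r&D_{r+1}&2&2r&1,3,\dots,2r-1&r\\
C_r&A_{2r-1}&2&2r&1,3,\dots,2r-1&2,4,\dots,2r-2\\
F_4&E_6&2&12&1,5,7,11&4,8\\
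G_2&D_4&3&6&1,5&3,3
\end{array}
\end{equation}

Choose homogeneous basic invariants $\phi_j$ of $\mf a$ which are eigenvectors for the action $\s\phi=\phi\circ\s^{-1}$. This is possible because $\s$ has finite order. Let $\nabla\phi_j:\mf a\to\mf a$ be the gradient with respect to the Killing form of $\mf a$. By a \emph{covariant} we mean an equivariant polynomial map $\g\to L$, that is, an element of $(S(\g)\otimes L)^\g$.

\begin{lemma}\label{gradients}
Exactly $\ell$ of the $\phi_j$ have eigenvalue $\xi$. The restrictions to $\g$ of their gradients are homogeneous covariants $F_1,\dots,F_\ell$, of degrees $0<d_i<h$, and $F_1(x),\dots,F_\ell(x)$ is a basis of $L_0$.
\end{lemma}
\begin{proof}
The map $\nabla\phi_j$ is equivariant, and its degree is an exponent of $\mf a$. We have $\s(\nabla\phi(y))=\nabla(\s\phi)(\s y)$. So, for $y\in\g$, the vector $\nabla\phi_j(y)$ lies in the eigenspace of $\s$ with the same eigenvalue as $\phi_j$.

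By equivariance $\nabla\phi_j(x)$ commutes with $x$. It therefore lies in $\h'$ and equals the gradient of $\phi_j|_{\h'}$ at $x$. By Chevalley's restriction theorem the $\phi_j|_{\h'}$ are basic invariants of the Weyl group of $\mf a$. Their Jacobian is a non-zero multiple of the product of the positive roots \cite[Ch.~V, \S5]{Bou}, so it does not vanish at $x$. Thus the $\nabla\phi_j(x)$ form a basis of $\h'$ consisting of eigenvectors of $\s$. Those with eigenvalue $\xi$ form a basis of $L\cap\h'=L_0$.
\end{proof}

For example, in type $B_r$ the covariant $F_1$ is the gradient of the Pfaffian of $so(2r+2)$. In type $C_r$ one can take for $F_i(y)$ the traceless part of $y^{2i}$.

The module $L$ is self-dual, so it has a non-degenerate invariant bilinear form $\langle\cdot,\cdot\rangle$, which remains non-degenerate on $L_0$. We use it to identify $A(L)$ with $(\bigwedge\g\otimes L)^\g$. We extend it to $S(\g)\otimes L$ and to $\bigwedge\g\otimes L$ by $\langle a\otimes v,b\otimes v'\rangle=\langle v,v'\rangle\,ab$. Letting $s,t,\delta$ act on the first tensor factor, we define
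\begin{equation}\label{basis}
f_i=s(F_i),\qquad u_i=t(F_i)\qquad(1\le i\le\ell).
\end{equation}
These elements of $A(L)$ have degrees $2d_i$ and $2d_i-1$. By \eqref{st}, $\delta f_i=0$ and $\delta u_i=d_if_i$.

\begin{proposition}\label{key}
If $F$ is a homogeneous covariant of degree $0<d<h$ and $F(x)\ne0$, then $\omega\wedge s(F)\ne0$.
\end{proposition}
\begin{proof}
Since $\h$ centralizes $x$, we have $F(x)\in L_0$. By Lemma \ref{gradients} there is a homogeneous covariant $G$, of degree $0<e<h$, with $\langle F(x),G(x)\rangle\ne0$. The invariant $\psi=\langle F,G\rangle$ does not vanish at $x$, and $0<\deg\psi<2h$. By \eqref{cox} its degree $d+e$ equals $h$. Thus $\psi$ is the sum of a multiple $c\psi_r$ and of a polynomial in $\psi_1,\dots,\psi_{r-1}$ lying in $(J^+)^2$. This polynomial vanishes at $x$, again by \eqref{cox}, so $c\neq0$. By Theorem \ref{transgression}, $t(\psi)=cP_r$.

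The form $\langle tF,tG\rangle$ is invariant, hence closed. As $tF$ is odd, \eqref{st} gives
$$0=\delta\langle tF,tG\rangle=d\,\langle sF,tG\rangle-e\,\langle tF,sG\rangle .$$
Using \eqref{st} once more,
\begin{equation}\label{pair}
cP_r=t\langle F,G\rangle=\langle sF,tG\rangle+\langle tF,sG\rangle=\frac{h}{e}\,\langle sF,tG\rangle .
\end{equation}
Therefore $\langle\omega\wedge sF,tG\rangle$ is a non-zero multiple of $P_1\wedge\dots\wedge P_r\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{little}]
A non-trivial linear combination of those $F_i$ which have a given degree does not vanish at $x$, by Lemma \ref{gradients}. So Proposition \ref{key} shows that the $\omega\wedge f_i$ are linearly independent over $\C$. Now suppose that
$$\sum_i a_i\,\omega\wedge f_i+\sum_i b_i\,\omega\wedge u_i=0,\qquad a_i,b_i\in\C.$$
Applying $\delta$ gives $\sum_i b_id_i\,\omega\wedge f_i=0$. Hence all the $b_i$ vanish, and then so do all the $a_i$. Lemma \ref{count} completes the proof.
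\end{proof}

\begin{proof}[Proof of Corollary \ref{poincare}]
By Theorem \ref{little} it suffices to show that the $d_i$ are the numbers $ih/(\ell+1)$, $1\le i\le\ell$. Consider the $\phi_j$ fixed by $\s$. Their gradients restrict to equivariant maps $\g\to\g$, whose values at $x$ form a basis of $\h$ by the proof of Lemma \ref{gradients}. If such a map has degree $e$, then $0<e<h$, and its value at $x$ is an eigenvector of $w$ with eigenvalue $\zeta^e$. These degrees are therefore the exponents of $\g$, and the degrees of the remaining gradients are those in the last column of \eqref{table}. When $k=2$ these are exactly the $d_i$. For $G_2$ we have $\ell=1$ and $d_1=3$. In each case the claim can be read off the table.
\end{proof}

\begin{remark}
The proof also gives the basis of \cite{DMPP}. It consists of the elements $s(F_i')$ and $\partial s(F_i')$, where $F_1',\dots,F_\ell'$ is a homogeneous $J$-basis of the covariants and $\partial$ is the transpose of $\delta$. The $F_i$ are $J$-linear combinations of those $F'_j$ which have degree less than $h$. Hence all the $F_j'$ have degree less than $h$, and their values at $x$ form a basis of $L_0$. Furthermore $\delta\partial s(F'_i)$ is a non-zero multiple of $s(F'_i)$, because $\delta\partial+\partial\delta$ is a non-zero multiple of the Casimir operator \cite[(94)]{K97}. The proof of Theorem \ref{little} uses no other property of the generators.
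\end{remark}

\begin{remark}
For an arbitrary simple $\g$ we may take $\mf a=\g$, $\s=1$, $\xi=1$ and $L=\g$. The same proof then shows that $A(\g)$ is $\Gamma'$-free of rank $2r$, which is the main theorem of \cite{DPP}. The repeated exponent of type $D_{2n}$ needs no separate treatment.
\end{remark}

\section{The modules $S^n(V)$ and $S^n(V^*)$}\label{secsym}
Now let $\g=sl(V)$, where $V$ has basis $e_1,\dots,e_n$ and $n\ge2$. As primitive generators of $(\bigwedge\g)^\g$ we may take the classical trace forms \cite{K58}
$$T_i(A_1,\dots,A_{2i+1})=\sum_{\tau\in S_{2i+1}}\operatorname{sgn}(\tau)\tr(A_{\tau(1)}\cdots A_{\tau(2i+1)}),\qquad1\le i\le n-1.$$
Thus $\omega=T_1\wedge\dots\wedge T_{n-2}$. For $v\in V$, define alternating forms on $\g$ by
\begin{align*}
\Phi(v)(A_1,\dots,A_n)&=\det(A_1v,\dots,A_nv),\\
\Psi(v)(A_1,\dots,A_{n-1})&=\det(A_1v,\dots,A_{n-1}v,v).
\end{align*}
Both are $SL(V)$-equivariant and homogeneous of degree $n$ in $v$. They therefore define elements $\Phi,\Psi\in A(S^n(V))$, which send $v^n$ to $\Phi(v)$ and $\Psi(v)$.

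\begin{theorem}\label{sym}
The elements $\Phi,\Psi$ form a basis of $A(S^n(V))$ over $\Gamma'=\bigwedge(T_1,\dots,T_{n-2})$. The same holds with $V^*$ in place of $V$.
\end{theorem}
\begin{proof}
The zero weight space of $S^n(V)$ is the line spanned by $e_1\cdots e_n$, and $\Phi,\Psi$ have different degrees. By Lemma \ref{count} it suffices to show that $\omega\wedge\Phi(v)$ and $\omega\wedge\Psi(v)$ are non-zero for $v=e_n$.

Let $\mf k\cong sl(n-1)$ be the subalgebra of matrices whose last row and last column vanish. The forms $T_1,\dots,T_{n-2}$ restrict to the full set of primitive generators of $(\bigwedge\mf k)^{\mf k}$. So $\omega$ restricts to a non-zero form on $\mf k$, of degree $3+5+\dots+(2n-3)=\dim\mf k$. Thus $\omega(B_1,\dots,B_N)\ne0$ for a basis $B_1,\dots,B_N$ of $\mf k$. (If $n=2$, then $N=0$ and $\omega=1$.)

Since $\mf kv=0$, the forms $\Phi(v)$ and $\Psi(v)$ vanish whenever one of their arguments lies in $\mf k$. Choose $A_1,\dots,A_n\in\g$ with $A_iv=e_i$. In the shuffle formula for the following exterior products only one term survives, and both determinants equal $1$:
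\begin{align*}
(\omega\wedge\Phi(v))(B_1,\dots,B_N,A_1,\dots,A_n)&=\omega(B_1,\dots,B_N)\ne0,\\
(\omega\wedge\Psi(v))(B_1,\dots,B_N,A_1,\dots,A_{n-1})&=\omega(B_1,\dots,B_N)\ne0.
\end{align*}
This proves the first statement. The second follows by identifying $\g$ with $sl(V^*)$.
\end{proof}

\end{document}
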